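\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,bm,tikz-cd,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\shift}{{\mathsf{\Sigma}}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Thick}{\mathsf{Thick}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{stheorem}{Theorem}[section]
\newtheorem{sproposition}[stheorem]{Proposition}
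\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{scorollary}[stheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two-term test complexes for complete intersections]{Two-term test complexes for\\ locally complete intersection rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{complete intersection, derived category, thick subcategory, virtually small, proxy small}
\subjclass[2020]{13D09 (primary); 13D05, 13H10 (secondary)}

\begin{abstract}
We give a short proof of Pollitz's theorem that a commutative noetherian ring is locally a complete intersection exactly when all complexes with finitely generated homology are virtually small, together with its version for proxy small complexes. An explicit complex with two terms replaces the DG algebras, support varieties, and Hochschild cohomology of the earlier proofs.
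\end{abstract}

\maketitle

\section{Introduction}

The singularities of a commutative noetherian ring $R$ are reflected in $\D^f(R)$, the derived category of complexes with finitely generated homology. For instance, regularity of $R$ amounts to every object of this category being perfect. Dwyer, Greenlees, and Iyengar \cite{DGI} discovered that over a complete intersection a weaker property survives: each nonzero object \emph{finitely builds} a nonzero perfect complex, meaning that one can be produced from it by finitely many shifts, cones, and retracts. They asked about the converse, and Pollitz \cite{Pol} proved it. Our purpose is to give a simpler proof of the resulting characterization, in both directions.

\begin{Theorem}
For a commutative noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is locally a complete intersection.
\item Each nonzero object of $\D^f(R)$ finitely builds a nonzero perfect complex.
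\item Each object of $\D^f(R)$ finitely builds a perfect complex with the same support.
\end{enumerate}
\end{Theorem}

This is \cite[5.2 and 5.4]{Pol}, except that condition (3) for nonlocal rings was added by Letz \cite{Letz}. The hard implication is that (2) implies (1). The proof in \cite{Pol} develops support varieties for DG modules over a Koszul complex, and uses acyclic closures to realize certain varieties by complexes of $R$-modules. The closest earlier work, and the simplest general proof known to us, is that of Briggs, Iyengar, Letz, and Pollitz \cite[Section 3]{BILP}. It uses the action of derived Hochschild cohomology on the derived category, a computation of that cohomology in order to lift classes of degree two, and the finite generation of Ext over a ring of cohomology operators. A further argument, by Briggs, Grifo, and Pollitz \cite{BGP}, produces test modules; it relies on support varieties and applies to a restricted class of rings.

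None of those tools is needed here. Let $(Q,\n,k)$ be a local ring, let $R=Q/I$, and let $f\in I\smallsetminus \n I$ be a nonzerodivisor. Choose a complement $J/\n I$ to the line spanned by $f$ in $I/\n I$. The point of this paper is that
$$C=(0\to \n/J\to Q/I\to 0)$$
is a complex of $R$-modules which, by inspection, represents $Q/(f)\lotimes_Q k$. One long exact sequence then shows that if $C$ finitely builds a nonzero perfect complex and $\pd_QR$ is finite, then $\pd_{Q/(f)}R$ is finite. Starting with $Q$ regular and repeating this step exhausts $I$ by a regular sequence.

Beyond standard homological and commutative algebra, we use only the Hopkins--Neeman theorem, which the earlier proofs also use. It is recalled in Section \ref{s:prelim}. Section \ref{s:test} treats the complex $C$, Section \ref{s:vs} handles passage to completions, and Section \ref{s:main} assembles the proof. Ideas taken from earlier work are credited where they occur.

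\section{Preliminaries}\label{s:prelim}

All rings are commutative and noetherian, and complexes are graded homologically.

\subsection{Thick Subcategories}

We write $\D(R)$ for the derived category of a ring $R$, with suspension $\shift$ and isomorphisms $\simeq$, and $\D^f(R)$ for the full subcategory of complexes $M$ whose total homology $\h(M)$ is finitely generated. Put $\Supp_RM=\Supp_R\h(M)$. A \emph{thick} subcategory is a full triangulated subcategory closed under retracts, and $\Thick_RM$ is the smallest one in $\D(R)$ that contains $M$. The \emph{perfect} complexes are the objects of $\Thick_RR$. The Koszul complex $\Kos^R(\x)$ on a finite list $\x$ in $R$ is perfect and has the same support as $R/(\x)$.

\begin{chunk}\label{formal}
Suppose $N$ is in $\Thick_RM$. Any exact functor $F\colon\D(R)\to \D(S)$ carries $N$ into $\Thick_SF(M)$; taking localizations gives $\Supp_RN\subseteq\Supp_RM$. Likewise, a homological functor that vanishes on all suspensions of $M$ vanishes on $N$.
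\end{chunk}

\begin{chunk}\label{HN}
The theorem of Hopkins \cite[Theorem 11]{H} and Neeman \cite[1.2]{N} reads: \emph{if $P$ and $P'$ are perfect complexes of $R$-modules with $\Supp_RP'\subseteq\Supp_RP$, then $P'$ is in $\Thick_RP$.}
\end{chunk}

\subsection{Finite Projective Dimension}

Let $(Q,\n,k)$ be a local ring.

\begin{chunk}\label{tor}
A finitely generated $Q$-module $M$ has $\pd_QM<\infty$ if and only if $\Tor^Q_i(M,k)=0$ for $i\gg0$. When $Q$ is regular, all objects of $\D^f(Q)$ are perfect.
\end{chunk}

\begin{chunk}\label{AB}
\emph{If $I\subseteq \n$ is a nonzero ideal with $\pd_Q(Q/I)<\infty$, then $I\smallsetminus\n I$ contains a nonzerodivisor on $Q$.} Indeed, by a classical result of Auslander and Buchsbaum \cite[1.4.7]{BH}, a nonzero ideal with a finite free resolution contains a nonzerodivisor. So $I$ lies in no associated prime of $Q$, and $I\not\subseteq\n I$ by Nakayama's lemma. Now apply prime avoidance, which allows one of the avoided ideals not to be prime.
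\end{chunk}

\section{Hypersurface Sections and Test Complexes}\label{s:test}

\subsection{Fixed Notation}

In this section $(Q,\n,k)$ is a local ring, \emph{not necessarily regular}, and $f\in\n$ is a nonzerodivisor. Set
$$S:=Q/(f)\quad\text{and}\quad X:=S\lotimes_Qk\in\D(S).$$
Restriction of scalars is suppressed from the notation. Associativity of tensor products gives an isomorphism in $\D(Q)$, natural in $L\in\D(S)$:
\begin{equation}\label{assoc}
X\lotimes_SL\simeq k\lotimes_QL.
\end{equation}

\subsection{Change of Rings}

The triangle below is well known; see, for example, \cite[2.5]{ILLP}. We include a direct construction.

\begin{lemma}\label{triangle}
For each $M$ in $\D^f(S)$ there is an exact triangle in $\D(S)$
$$\shift M\to S\lotimes_QM\to M\xra{\zeta}\shift^2M$$
such that $\zeta$ becomes zero in $\D(Q)$.
\end{lemma}
\begin{proof}
We may assume $M$ is a bounded complex. Take a surjective quasi-isomorphism $F\to M$ from a bounded below complex of free $Q$-modules, so that $F/fF\simeq S\lotimes_QM$. Its kernel $Z$ is acyclic and contains $fF$. There are exact sequences of complexes of $S$-modules
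\begin{gather*}
0\to fF/fZ\to Z/fZ\to Z/fF\to0,\\
0\to Z/fF\to F/fF\xra{\epsilon} M\to0.
\end{gather*}
Since $f$ acts injectively on $F$ and $Z$, the complex $Z/fZ$ is acyclic and $fF/fZ\cong F/Z\cong M$. Hence the first sequence gives $Z/fF\simeq\shift M$, and the second gives the triangle. The quasi-isomorphism $F\to M$ factors through $\epsilon$, so $\epsilon$ has a section in $\D(Q)$. As $\zeta\epsilon=0$, we get $\zeta=0$ in $\D(Q)$.
\end{proof}

\begin{lemma}\label{ascent}
If $N$ is in $\Thick_SX$ and is perfect over $Q$, then $\Tor^S_i(N,k)=0$ for $i\gg0$.
\end{lemma}
\begin{proof}
Consider the triangle $\shift k\to X\to k\xra{\zeta}\shift^2k$ of Lemma \ref{triangle}. It defines a map
$$t_L:=\h(L\lotimes_S\zeta)\colon\Tor^S_*(L,k)\to\Tor^S_{*-2}(L,k),$$
natural in $L\in\D(S)$. The objects $L$ for which some power of $t_L$ is zero form a thick subcategory. Indeed, closure under shifts and retracts is clear, and if $L'\to L\to L''\to$ is an exact triangle with $t_{L'}^a=0$ and $t_{L''}^b=0$, then $t_L^{a+b}=0$ by the exact sequence of Tor. Since $\zeta$ is zero in $\D(Q)$, (\ref{assoc}) gives $t_X=0$. Hence $t_N^r=0$ for some $r\geq1$.

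On the other hand, tensoring the triangle with $N$ and using (\ref{assoc}) again yields exact sequences
$$\Tor^Q_i(N,k)\to\Tor^S_i(N,k)\xra{t_N}\Tor^S_{i-2}(N,k).$$
The first term vanishes for $i\gg0$. Thus, for $i\gg0$, the zero map $t_N^r$ is injective on $\Tor_i^S(N,k)$.
\end{proof}

\subsection{The Test Complex}

Now let $I\subseteq\n$ be an ideal with $f\in I\smallsetminus\n I$, and set $R:=Q/I$. Choosing a complement to the line spanned by $f$ in the vector space $I/\n I$ gives an ideal $J$ such that
$$\n I\subseteq J\subseteq I,\qquad I=J+(f),\qquad\text{and}\qquad I/J\cong k.$$
The first inclusion says that $\n/J$ is an $R$-module. So $\n\subseteq Q$ induces a complex of $R$-modules
$$C:=(0\to\n/J\to Q/I\to0),$$
placed in degrees $1$ and $0$. It has $\h_0(C)=k$ and $\h_1(C)=I/J\cong k$.

\begin{lemma}\label{test}
In $\D(S)$ one has $C\simeq X$.
\end{lemma}
\begin{proof}
The complex $0\to\n\to Q\to0$ is quasi-isomorphic to $k$. As $f$ is a nonzerodivisor on both of its terms, $\Tor^Q_{>0}(S,-)$ vanishes on them. Therefore $X$ is represented by the top row of the diagram
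\begin{center}
\begin{tikzcd}
0\arrow{r}&\n/f\n\arrow{r}\arrow{d}&Q/(f)\arrow{r}\arrow{d}&0\\
0\arrow{r}&\n/J\arrow{r}&Q/I\arrow{r}&0
\end{tikzcd}
\end{center}
whose vertical maps are the canonical surjections. On $\h_0$ they induce the identity of $k$. On $\h_1$ they induce the map $(f)/f\n\to I/J$, which is bijective since both sides are $k$-vector spaces with basis the class of $f$.
\end{proof}

\begin{theorem}\label{step}
If $\pd_QR<\infty$ and $\Thick_RC$ contains a nonzero perfect complex of $R$-modules, then $\pd_SR<\infty$.
\end{theorem}
\begin{proof}
Let $\x$ generate $\n$ and set $K:=\Kos^R(\x)$. Its support is the closed point of $\Spec R$, so $K$ is in $\Thick_RC$ by the hypothesis and (\ref{HN}). By Lemma \ref{test}, $K$ is in $\Thick_SX$. Also, $K$ is perfect over $Q$, because it is in $\Thick_RR$ and $R$ is perfect over $Q$. Lemma \ref{ascent} now shows that
$$K\lotimes_Sk\simeq R\lotimes_S\left(\Kos^S(\x)\otimes_Sk\right)$$
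has no homology in high degrees. The complex $\Kos^S(\x)\otimes_Sk$ has zero differential, so it has $k$ as a direct summand. Hence $\Tor^S_i(R,k)=0$ for $i\gg0$, and (\ref{tor}) applies.
\end{proof}

\begin{remark}
Up to suspension, $C$ is the cone of a morphism $k\to\shift^2k$ in $\D(R)$. The idea of testing with such cones is from \cite{Pol}. Lemma \ref{test} does the job of the lifting results in \cite[Section 2.3]{Pol} and \cite[3.5, 3.6]{BILP}. Propagating the nilpotence of an operator through a thick subcategory, as in Lemma \ref{ascent}, is a device used in \cite{BILP} and \cite{ILLP} for Hochschild cohomology classes. Since we divide by one element at a time, the single morphism $\zeta\colon k\to\shift^2k$ suffices and no finite generation theorem is required.
\end{remark}

\section{Virtually Small Complexes}\label{s:vs}

Following \cite{DGI}, we call $M\in\D^f(R)$ \emph{virtually small} if $M\simeq0$ or $\Thick_RM$ contains a nonzero perfect complex, and \emph{proxy small} if $\Thick_RM$ contains a perfect complex with support $\Supp_RM$. The second property implies the first. The next lemma and the induction proving it are from \cite[9.1, 9.4]{DGI}.

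\begin{slemma}\label{quotient}
If $S$ is the quotient of a regular local ring by a regular sequence, then each $M$ in $\D^f(S)$ is proxy small.
\end{slemma}
\begin{proof}
We induct on the length of the sequence. If it is empty, $M$ is perfect. Otherwise $S=Q/(f)$ with $f$ a nonzerodivisor, and by induction there is a perfect complex $P$ in $\Thick_QM$ with $\Supp_QP=\Supp_QM$. The complex $S\lotimes_QP$ is perfect over $S$ and lies in $\Thick_S(S\lotimes_QM)$, which is contained in $\Thick_SM$ by Lemma \ref{triangle}. By Nakayama's lemma its support is $\Supp_QP\cap\Spec S=\Supp_SM$.
\end{proof}

For a maximal ideal $\m$ of $R$, let $\widehat{R}_\m$ denote the completion of $R_\m$. It is flat over $R$ and faithfully flat over $R_\m$. The following statement is due to Letz \cite[Sections 2 and 3]{Letz}, who derives it from a converse coghost lemma. Here is a direct proof.

\begin{slemma}\label{descent}
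Let $M$ and $N$ be in $\D^f(R)$. If $\widehat{R}_\m\otimes_RN$ is in $\Thick_{\widehat{R}_\m}(\widehat{R}_\m\otimes_RM)$ for every maximal ideal $\m$, then $N$ is in $\Thick_RM$.
\end{slemma}
\begin{proof}
Set $\T:=\Thick_RM$. We use the calculus of fractions for the Verdier quotient $\D^f(R)/\T$; see \cite[Chapter II, \S2]{V}. The morphisms $N'\to N$ in $\D^f(R)$ with cone in $\T$ form an essentially small cofiltered category, so
$$G(Y):=\colim_{N'\to N}\Hom_{\D(R)}(N',Y)$$
is a homological functor from $\D(R)$ to $R$-modules. For $Y$ in $\D^f(R)$ its value is $\Hom_{\D^f(R)/\T}(N,Y)$. In particular, $G(\shift^iM)=0$ for all $i$.

Fix $\m$ and set $A:=\widehat{R}_\m$. For $N'$ and $Y$ in $\D^f(R)$, the natural map
$$A\otimes_R\Hom_{\D(R)}(N',Y)\to\Hom_{\D(R)}(N',A\otimes_RY)$$
is bijective: represent $N'$ by a bounded below complex of finitely generated free modules and $Y$ by a bounded complex, and use flatness. Taking colimits gives
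$$A\otimes_RG(Y)\cong G(A\otimes_RY)\quad\text{for }Y\in\D^f(R).$$
Thus $G$ vanishes on the suspensions of $A\otimes_RM$. By the hypothesis and (\ref{formal}), it vanishes on $A\otimes_RN$, and so $A\otimes_RG(N)=0$. As this holds for all $\m$, we get $G(N)=0$. Hence $N$ is zero in $\D^f(R)/\T$, and since $\T$ is thick, $N$ is in $\T$.
\end{proof}

\begin{sproposition}\label{complete}
Let $R$ be a ring.
\begin{enumerate}
\item Let $M$ be in $\D^f(R)$. If $\widehat{R}_\m\otimes_RM$ is proxy small over $\widehat{R}_\m$ for every maximal ideal $\m$, then $M$ is proxy small.
\item If all objects of $\D^f(R)$ are virtually small and $\m$ is a maximal ideal, then every complex of $\widehat{R}_\m$-modules with finite length homology is virtually small over $\widehat{R}_\m$.
\end{enumerate}
\end{sproposition}
\begin{proof}
(1) Let $K$ be the Koszul complex on generators of the annihilator of $\h(M)$, so that $\Supp_RK=\Supp_RM$. For $A=\widehat{R}_\m$, both $A\otimes_RK$ and $A\otimes_RM$ have as support the preimage of this set in $\Spec A$. By the hypothesis and (\ref{HN}), $A\otimes_RK$ is in $\Thick_A(A\otimes_RM)$. Lemma \ref{descent} puts $K$ in $\Thick_RM$.

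(2) Set $A:=\widehat{R}_\m$ and let $L$ be a complex of $A$-modules with $\h(L)$ nonzero and of finite length. Since $A/\m^nA=R/\m^n$ for all $n$, the complex $L$ is in $\D^f(R)$ with support $\{\m\}$, and the multiplication map $A\otimes_RL\to L$ is a quasi-isomorphism of complexes of $A$-modules. Take a nonzero perfect complex $P$ in $\Thick_RL$. Its support is $\{\m\}$, so $A\otimes_RP$ is a nonzero perfect complex in $\Thick_A(A\otimes_RL)=\Thick_AL$.
\end{proof}

\section{The Main Results}\label{s:main}

A local ring is a \emph{complete intersection} when its completion is the quotient of a regular local ring by a regular sequence. For local rings the next theorem is \cite[5.2]{Pol}, which settled \cite[Question 9.10]{DGI}. Concluding by means of (\ref{AB}) follows \cite{Pol} and \cite{BILP}. Removing one nonzerodivisor at a time follows the pattern of \cite[Lemma 3.2]{ILLP}, attributed there to Brochard, Iyengar, and Khare; in that argument the element lies outside $\n^2$, and a theorem of Nagata has the role of Theorem \ref{step}.

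\begin{stheorem}\label{main}
For a commutative noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $R_\m$ is a complete intersection for every maximal ideal $\m$.
\item All objects of $\D^f(R)$ are virtually small.
\item All objects of $\D^f(R)$ are proxy small.
\end{enumerate}
\end{stheorem}
\begin{proof}
$(1)\implies(3)$: Apply Lemma \ref{quotient} to each $\widehat{R}_\m$, and then Proposition \ref{complete}(1).

$(3)\implies(2)$: A proxy small complex is virtually small.

$(2)\implies(1)$: Fix $\m$ and set $A:=\widehat{R}_\m$. Consider presentations $A=Q/I$ in which $(Q,\n)$ is the quotient of a regular local ring by a regular sequence and $\pd_QA<\infty$. They exist, since by Cohen's structure theorem $A$ is a quotient of a regular local ring. Choose one with $\dim Q$ least. It suffices to show that $I=0$.

If $I\neq0$, then (\ref{AB}) provides a nonzerodivisor $f\in I\smallsetminus\n I$. The associated test complex $C$ of $A$-modules has homology of length two, so it is virtually small by Proposition \ref{complete}(2). Theorem \ref{step} gives $\pd_{Q/(f)}A<\infty$. But $Q/(f)$ is again the quotient of a regular local ring by a regular sequence, and its dimension is $\dim Q-1$. This contradicts the choice of $Q$.
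\end{proof}

As observed in \cite{Pol}, Avramov's localization theorem \cite{A} is a consequence. We repeat the deduction, since it is what takes us from maximal ideals to all primes.

\begin{scorollary}\label{localize}
If $R$ satisfies the conditions of Theorem \ref{main}, then $R_\p$ is a complete intersection for every prime ideal $\p$.
\end{scorollary}
\begin{proof}
Represent an object of $\D^f(R_\p)$ by a bounded complex $L$ of finitely generated $R_\p$-modules. The $R$-span of a finite set of homogeneous generators of $L$ and of their boundaries is a complex $M$ in $\D^f(R)$ with $M_\p\cong L$. Choose a perfect complex $P$ in $\Thick_RM$ with the same support as $M$. Then $P_\p$ is a perfect complex in $\Thick_{R_\p}L$ with the same support as $L$. So the local ring $R_\p$ satisfies condition (3) of Theorem \ref{main}, and hence condition (1).
\end{proof}

A ring is \emph{locally a complete intersection} when its localizations at all prime ideals are complete intersections. We arrive at the theorem of the introduction.

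\begin{stheorem}
For a commutative noetherian ring $R$, being locally a complete intersection is equivalent to the virtual smallness of all objects of $\D^f(R)$, and also to their proxy smallness.
\end{stheorem}
\begin{proof}
By Corollary \ref{localize}, condition (1) of Theorem \ref{main} holds exactly when $R$ is locally a complete intersection.
\end{proof}

\end{document}
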